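\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\def\cc{\mathbb C}
\def\cp{\mathbb{CP}}
\def\var{\varepsilon}

\title{On odd-periodic orbits with a common vertex\\ in complex planar billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivrii's conjecture predicts that periodic billiard orbits form a set of measure zero.
Studying its complex version, A.~Glutsyuk proved that a complex planar billiard has no open
set of $k$-periodic orbits in two cases: 1) $k=3$ and the mirrors are analytic;
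2) $k$ is odd and the mirrors are algebraic curves missing the isotropic points at infinity.
We give short self-contained proofs of both theorems. In each case we show that only finitely
many points of the first mirror can be the common vertex of a one-parameter family of orbits.
For triangles, a first-order computation shows that such a point is a focus of the next mirror,
which must be a conic.
\end{abstract}

\section{Introduction}

V.~Ya.~Ivrii \cite{Ivrii} conjectured that the periodic orbits of a Euclidean billiard with
smooth boundary have measure zero, and derived Weyl's two-term eigenvalue asymptotics from this
property. The conjecture is known for period three \cite{rychlik, stojanov, vorobets, W, bzh}
and, in the plane, for period four \cite{gk}.

A.~Glutsyuk \cite{alg, odd} posed the corresponding complex problem: which collections of $k$
holomorphic curves in the plane have an open set of $k$-periodic orbits? For $k=4$ there are
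such collections, and he classified them in \cite{alg, an}. For odd $k$ he conjectured that there
are none, and proved two cases of this conjecture in \cite{odd}. The purpose of this paper is to
simplify the proofs of these two theorems, keeping their full generality. We do not settle the
conjecture itself.

The theorems and the plan of the proofs are given in Subsection 1.1. Earlier proofs, and what we
borrow from them, are discussed in Subsection 1.2.

\subsection{Complex billiards, main results and plan of the proofs}

The setting is that of \cite{alg, odd}. The plane $\cc^2\subset\cp^2$ carries the
complex-bilinear form $dx^2+dy^2$; its points are called {\it finite}. The {\it isotropic points}
are the points $I_1=(1:i:0)$ and $I_2=(1:-i:0)$ of the line at infinity. A projective line is
{\it isotropic} if it contains one of them. The {\it symmetry} about a non-isotropic line is the
non-trivial isometric involution of $\cc^2$ that fixes the line pointwise. It acts on $\cp^2$ as a
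projective transformation.

\begin{convention}
An {\it analytic curve} is a non-constant holomorphic map from a connected Riemann surface to
$\cp^2$. An {\it algebraic curve} is an irreducible projective curve, parametrized by its
normalization. (For reducible curves see Remark \ref{reducible}.) A point of the Riemann surface
and its image are denoted by the same letter. Thus a point $A$ of a curve $a$ comes with a local
branch, and so with a tangent line $T_Aa$.
\end{convention}

\begin{definition} \label{deforb}
An {\it analytic (algebraic) billiard} is a collection $a_1,\dots,a_k$ of analytic (algebraic)
curves, called {\it mirrors}, none of which lies in an isotropic line. Indices are taken modulo
$k$. A {\it $k$-periodic orbit} is a collection of {\it vertices} $A_j\in a_j$ such that for all $j$:

-- the points $A_j,A_{j+1}\in\cp^2$ are distinct, so they span a line $A_jA_{j+1}$, called an
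{\it edge};

-- the line $T_{A_j}a_j$ is not isotropic;

-- the edges $A_{j-1}A_j$ and $A_jA_{j+1}$ differ from $T_{A_j}a_j$ and are symmetric about it.

\noindent The billiard is {\it $k$-reflective} if all pairs $(A_1,A_2)$ in some non-empty open
subset of $a_1\times a_2$ extend to $k$-periodic orbits.
\end{definition}

\begin{theorem}[Glutsyuk \cite{odd}] \label{three}
No analytic billiard with three mirrors is $3$-reflective.
\end{theorem}

\begin{theorem}[Glutsyuk \cite{odd}] \label{odd}
If $k$ is odd and the mirrors of an algebraic billiard $a_1,\dots,a_k$ contain neither $I_1$ nor
$I_2$, then the billiard is not $k$-reflective.
\end{theorem}

In both proofs we keep the first vertex fixed and turn the first edge around it.

\begin{definition}
A finite point $A\in a_1$ is a {\it pivot} if uncountably many lines occur as the first edge
$A_1A_2$ of a $k$-periodic orbit with $A_1=A$. Pivots are counted as points of $\cc^2$.
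\end{definition}

A $k$-reflective billiard has infinitely many pivots; this is almost a restatement of the
definition (Section 2). In Section 3 we show that a billiard as in Theorem \ref{odd} has finitely
many. In Section 4 we show that a billiard with three mirrors has at most four. Sections 3 and 4 are
independent of each other.

\subsection{Relation to earlier work}

The proof of Theorem \ref{three} in \cite[sections 2, 4]{odd} is global. It passes to maximal
analytic extensions of the mirrors, shows that the billiard map is bimeromorphic, determines the
conformal type of the mirrors, and rules out coinciding mirrors by a result of \cite{alg}. Picard's
theorem then yields degenerate orbits that violate the reflection law at an isotropic point.
C.~Fierobe \cite{fierobe} classified, more generally, the $3$-reflective analytic projective
billiards, by means of the Birkhoff distribution and Remmert's proper mapping theorem. In the real
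case, the short proof of M.~Wojtkowski \cite{W} works with the derivative of the third iterate of
the billiard map, the curvature of the boundary and the constancy of the perimeter.

Our proof of Theorem \ref{three} uses none of these tools. It is local, and it differentiates two
vertices of a triangle, once, in one variable. Its starting point (\ref{turn}) is the usual formula
for the rotation speed of a moving chord, which also underlies the Jacobi field method of
\cite{W}. The idea that fixing a vertex restricts the other mirrors is not new either. The closest
argument we know is in \cite[subsection 2.4]{an}, which builds on \cite{gk}: there, families of
degenerate quadrilaterals with a fixed vertex force two mirrors to be spirals or conics associated
with that vertex. Conics also appear in one subcase in \cite[section 4]{odd}. We know of no earlier
reference for Proposition \ref{focus}.

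The obstruction behind Theorem \ref{odd} is Glutsyuk's: each reflection exchanges the two isotropic
directions, so a closed chain of isotropic edges has even length. The main work in
\cite[section 3]{odd} is to produce a non-degenerate orbit with such edges. This takes a
two-dimensional component of the closure of the set of orbits, an analysis of colliding vertices,
and a simultaneous induction on two statements. We avoid that step. We treat the edges as unknowns
alongside the vertices, so that collisions do no harm, and apply the parity argument to arbitrary
solutions of the resulting polynomial equations.

\begin{remark}
The applications to real billiards and to invisibility in \cite[section 1]{odd} depend only on the
statements of the two theorems. Among later results, M.~Weinreich \cite{weinreich} excluded
$k$-reflectivity for all $k$ in a generic algebraic curve of any degree $d\geq2$, while
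J.~L.~Gonz\'alez \cite{gonzalez} constructed $k$-reflective {\it projective} billiards for all
$k\geq3$.
\end{remark}

\section{Pivots and complex reflection law}

\subsection{Pivots of a reflective billiard}

\begin{proposition} \label{many}
A $k$-reflective analytic billiard has infinitely many pivots.
\end{proposition}

\begin{proof}
Take discs $D_1\subset a_1$ and $D_2\subset a_2$ such that all pairs in $D_1\times D_2$ extend to
$k$-periodic orbits. Since $a_1$ does not lie in the line at infinity, the image of $D_1$ contains
uncountably many finite points. Let $A\in D_1$ be finite. For $B\in D_2$ the edge $AB$ differs from
$T_Ba_2$, so it does not contain $a_2$ and meets $D_2$ in an at most countable set. Hence there are
uncountably many edges $AB$, and $A$ is a pivot.
\end{proof}

\begin{remark} \label{reducible}
Suppose that the mirrors are allowed to have finitely or countably many irreducible components.
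There are at most countably many ways to choose one component in each mirror. So each finite point
of $D_1$ is a pivot for some choice, and some choice has infinitely many pivots. Our proofs
therefore cover reducible mirrors as well.
\end{remark}

\subsection{Complex reflection law in coordinates}

Put $z=x+iy$ and $w=x-iy$, so that the form becomes $dz\,dw$. In the corresponding homogeneous
coordinates $(z:w:h)$ we have $I_1=(0:1:0)$ and $I_2=(1:0:0)$. A non-isotropic line has an equation
$pz+qw+sh=0$ with $pq\neq0$, and the linear part of the symmetry about it is
$(z,w)\mapsto(-qw/p,\,-pz/q)$. Consequently, if the lines $\alpha z+\beta w+\gamma h=0$ and
$\tilde\alpha z+\tilde\beta w+\tilde\gamma h=0$ are symmetric about it, then
$(\tilde\alpha,\tilde\beta)$ is a multiple of $(\beta p^2,\alpha q^2)$, and
\begin{equation} \label{law}
\alpha\tilde\alpha\,q^2=\beta\tilde\beta\,p^2 .
\end{equation}

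In Section 4 we use orthonormal coordinates $(x,y)$ instead, and write
$\langle\cdot,\cdot\rangle$ for the bilinear scalar product and $[\cdot,\cdot]$ for the determinant.
Every vector $u$ with $\langle u,u\rangle=1$ has the form
$$n(\theta)=(\cos\theta,\sin\theta),\qquad\theta\in\cc.$$
As in the real plane, the linear symmetry that fixes $n(\tau)$ has determinant $-1$ and sends
$n(\theta)$ to $n(2\tau-\theta)$.

\section{Algebraic billiards: proof of Theorem \ref{odd}}

In view of Proposition \ref{many}, it is enough to prove the following.

\begin{proposition} \label{finite}
If $k$ is odd and the mirrors of an algebraic billiard $a_1,\dots,a_k$ contain neither $I_1$ nor
$I_2$, then the billiard has finitely many pivots.
\end{proposition}

We use the main theorem of elimination theory \cite[chapter I, section 5.2]{shaf}: the projection of
a closed algebraic subset of a product of complex projective spaces to one of the factors is a closed
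algebraic subset.

\begin{proof}
Let $F(z,w,h)$ be a square-free homogeneous polynomial defining $\Gamma=a_1\cup\dots\cup a_k$. The set
$$S=\Gamma\cap\{F_zF_w=0\}$$
is finite. Otherwise $F=GH$, where $G$ is irreducible and divides, say, $F_z=G_zH+GH_z$. Then $G$
divides $G_z$, so $G_z=0$ and $G(1,0,0)=0$, contrary to $I_2\notin\Gamma$.

Consider the following system for points $A_j\in\cp^2$ and lines
$l_j=\{\alpha_jz+\beta_jw+\gamma_jh=0\}$, with $j$ taken modulo $k$:
\begin{equation} \label{system}
A_j\in\Gamma\cap l_{j-1}\cap l_j,\qquad
\alpha_{j-1}\alpha_j\,F_w(A_j)^2=\beta_{j-1}\beta_j\,F_z(A_j)^2 .
\end{equation}
Every $k$-periodic orbit gives a solution, with $l_j=A_jA_{j+1}$: the last equation is (\ref{law})
at a smooth point of $\Gamma$, and reads $0=0$ at a singular one. Let $\Lambda$ be the set of lines
$l_1$ that occur in solutions. By elimination, $\Lambda$ is a closed algebraic subset of the dual
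plane. It contains infinitely many lines of the pencil through a pivot, hence the whole pencil.

Call a line $\{z=ch\}$, $c\in\cc$, a {\it $z$-line}, and a line $\{w=ch\}$ a {\it $w$-line}. We have
shown that every pivot is the intersection point of a $z$-line and a $w$-line from $\Lambda$. It
remains to prove the next claim.

\medskip
{\bf Claim.} {\it The set $\Lambda$ contains only finitely many $z$-lines and $w$-lines.}
\medskip

Say that a $z$-line and a $w$-line are {\it neighbors} if they meet on $\Gamma$. Since
$I_1,I_2\notin\Gamma$, each $z$- or $w$-line has finitely many neighbors, and only finitely many of
these lines meet $S$. Let $E$ be the set of $z$- and $w$-lines that can be reached from those
meeting $S$ in at most $k$ steps from neighbor to neighbor. This set is finite.

Suppose that in some solution of (\ref{system}) the line $l_1$ is a $z$- or $w$-line outside $E$. We
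show by induction on $j=1,\dots,k$ that $l_{j+1}$ is a neighbor of $l_j$. The line $l_j$ is joined to
$l_1$ by $j-1$ steps, so it misses $S$. Let it be a $z$-line, that is, $\beta_j=0\neq\alpha_j$; the
other case is symmetric. The point $A_{j+1}\in\Gamma\cap l_j$ is finite because $I_1\notin\Gamma$,
and $F_w(A_{j+1})\neq0$. Now (\ref{system}) gives $\alpha_{j+1}=0$. So $l_{j+1}$ is the $w$-line
through $A_{j+1}$, which is a neighbor of $l_j$.

Thus $z$-lines and $w$-lines alternate in the sequence $l_1,\dots,l_k,l_{k+1}=l_1$, which is
impossible for odd $k$. The claim follows, and with it Proposition \ref{finite} and
Theorem \ref{odd}.
\end{proof}

\section{Triangular orbits: proof of Theorem \ref{three}}

A {\it focus} of a smooth conic is a finite point such that both isotropic lines through it are
tangent to the conic. At most two tangents pass through each of $I_1$, $I_2$, so a smooth conic has
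at most four foci.

\begin{proposition} \label{focus}
If $A$ is a pivot of an analytic billiard $a,b,c$, then $b$ lies in a smooth conic with focus $A$.
\end{proposition}

Place the origin at $A$. For an orbit $ABC$, let $\sigma_A,\sigma_B,\sigma_C$ be the linear parts of
the symmetries about the tangent lines at the vertices. We first check that the orbits through a
pivot include a holomorphic family.

\begin{lemma} \label{family}
There is an open disc of non-isotropic lines $l$ through $A$ and a family of $3$-periodic orbits
$AB(l)C(l)$ with first edge $l$, whose vertices are finite and holomorphic in $l$.
\end{lemma}

\begin{proof}
At most countably many points of $b$ and $c$ are infinite or critical for the parametrization, and
each of the vertices $B$, $C$ determines the first edge $l=AB=\sigma_A(AC)$. So uncountably many
orbits $ABC$ avoid such points and have distinct non-isotropic first edges. As $b\times c$ is second
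countable, one of these orbits, $AB_0C_0$, is a limit of others. By transversality, the maps
$B\mapsto AB$ and $C\mapsto\sigma_A(AC)$ have holomorphic local inverses $B(l)$ and $C(l)$ with
values near $B_0$ and $C_0$. The reflection laws at $B(l)$ and $C(l)$, namely
$[\sigma_BB,\,C-B]=[\sigma_CC,\,C-B]=0$, are holomorphic equations in $l$ whose solutions accumulate
at $AB_0$. Hence they hold identically. The law at $A$ holds by construction, and the other
conditions of Definition \ref{deforb} are open.
\end{proof}

\begin{proof}[Proof of Proposition \ref{focus}]
In the family from Lemma \ref{family}, choose a holomorphic unit vector $u$ along $AB$. Then
$e=\sigma_Bu$ and $v=\sigma_Ce$ are unit vectors along $BC$ and $CA$, and $v=\pm\sigma_Au$ with a
constant sign. The maps $\sigma_A$ and $-\sigma_A$ are the symmetries about the tangent and the
normal to $a$ at $A$. Taking the appropriate one of these two fixed lines as the $x$-axis of
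orthonormal coordinates, we can write
$$u=n(\theta),\quad v=n(-\theta),\quad e=n(\psi),\qquad B=ru,\quad C=\rho v,\quad C-B=\ell e .$$
After shrinking the disc, we may use $\theta$ as the parameter and assume $\sin2\theta\neq0$, so
that $A,B,C$ are not collinear. A prime denotes $d/d\theta$.

\medskip
{\it Step 1: the rotation of the edge $BC$.}
The vector $B'$ is tangent to $b$, so $\sigma_B$ fixes it. Likewise $\sigma_C$ fixes $C'$. Since
symmetries have determinant $-1$,
$$[e,B']=-[u,B']=-r,\qquad [e,C']=-[v,C']=\rho .$$
Differentiating $\ell e=C-B$, we get
\begin{equation} \label{turn}
\ell\psi'=[e,\,C'-B']=r+\rho .
\end{equation}
On the other hand, the $y$-component of $\ell e=C-B$ is $\ell\sin\psi=-(r+\rho)\sin\theta$. As
$\ell\neq0$, it follows that
\begin{equation} \label{ode}
\psi'\sin\theta+\sin\psi=0 .
\end{equation}

\medskip
{\it Step 2: the equation of the mirror $b$.}
Since $\sigma_Bn(\theta)=n(\psi)$, the line $T_Bb$ has direction $n(\tau)$, where
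$\tau=(\theta+\psi)/2$. Here $\cos\tau\neq0$: otherwise $e=n(\pi-\theta)=-v$, and $A,B,C$ would be
collinear. Put
$$\var=\frac{\cos(\tau-\theta)}{\cos\tau}=\cos\theta+\sin\theta\tan\tau .$$
This function is constant, because by (\ref{ode})
$$\var'\cos^2\tau=\tau'\sin\theta+\cos\tau\sin(\tau-\theta)
=\frac{(\psi'+1)\sin\theta}2+\frac{\sin\psi-\sin\theta}2=0 .$$
Write $B=(x,y)$ and $B'=\lambda n(\tau)$. Then
$$r'=\langle u,B'\rangle=\lambda\cos(\tau-\theta)=\var\lambda\cos\tau=\var x' .$$
So $r=\var x+p$ with a constant $p$. We have $p=r(1-\var\cos\theta)\neq0$, since $r\neq0$ and
$\theta$ varies. Thus an open piece of $b$, and by analyticity all of $b$, lies in the conic
$$x^2+y^2=(\var x+p)^2 .$$
As $p\neq0$, the forms $z=x+iy$, $w=x-iy$ and $f=\var x+ph$ are homogeneous coordinates on $\cp^2$.
In them the conic is $zw=f^2$. It is smooth and tangent to the isotropic lines $z=0$ and $w=0$
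through $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The curve $b$ lies in at most one smooth conic. By Proposition \ref{focus} the billiard $a,b,c$ has at
most four pivots, and by Proposition \ref{many} it is not $3$-reflective.
\end{proof}

\begin{example}
Pivots do occur. Let $a$ be the $x$-axis, and let $b$, $c$ be the parabolas $y^2=1+2x$ and
$y^2=1-2x$. Their common focus $A=(0,0)$ is a pivot: together with
$B=(\frac{t^2-1}2,t)$ and $C=(\frac{1-t^2}2,t)$ it forms a $3$-periodic orbit for all
$t\neq0,\pm1,\pm i$.
\end{example}

\begin{thebibliography}{99}

\bibitem{bzh} Yu.~Baryshnikov, V.~Zharnitsky, {\it Sub-Riemannian geometry and periodic orbits in
classical billiards}, Math. Res. Lett. {\bf 13} (2006), 587--598.

\bibitem{fierobe} C.~Fierobe, {\it On projective billiards with open subsets of triangular orbits},
arXiv:2005.02012.

\bibitem{alg} A.~Glutsyuk, {\it On quadrilateral orbits in complex algebraic planar billiards},
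Mosc. Math. J. {\bf 14} (2014), 239--289; arXiv:1309.1843.

\bibitem{odd} A.~Glutsyuk, {\it On odd-periodic orbits in complex planar billiards},
J. Dyn. Control Syst. {\bf 20} (2014), 293--306; arXiv:1309.1849.

\bibitem{an} A.~Glutsyuk, {\it On 4-reflective complex analytic planar billiards},
J. Geom. Anal. {\bf 27} (2017), 183--238; arXiv:1405.5990.

\bibitem{gk} A.~Glutsyuk, Yu.~Kudryashov, {\it No planar billiard possesses an open set of
quadrilateral trajectories}, J. Mod. Dyn. {\bf 6} (2012), 287--326.

\bibitem{gonzalez} J.~L.~Gonz\'alez, {\it Reflective projective billiards in the plane: odd periods,
period five, and metric rigidity}, arXiv:2609.28817.

\bibitem{Ivrii} V.~Ya.~Ivrii, {\it Second term of the spectral asymptotic expansion of the
Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. {\bf 14} (1980), 98--106.

\bibitem{rychlik} M.~Rychlik, {\it Periodic points of the billiard ball map in a convex domain},
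J. Differential Geom. {\bf 30} (1989), 191--205.

\bibitem{shaf} I.~R.~Shafarevich, {\it Basic Algebraic Geometry 1}, 2nd ed., Springer, 1994.

\bibitem{stojanov} L.~Stojanov, {\it Note on the periodic points of the billiard},
J. Differential Geom. {\bf 34} (1991), 835--837.

\bibitem{vorobets} Ya.~B.~Vorobets, {\it On the measure of the set of periodic points of the
billiard}, Math. Notes {\bf 55} (1994), 455--460.

\bibitem{weinreich} M.~Weinreich, {\it Algebraic billiards in the Fermat hyperbola},
arXiv:2406.16172.

\bibitem{W} M.~P.~Wojtkowski, {\it Two applications of Jacobi fields to the billiard ball problem},
J. Differential Geom. {\bf 40} (1994), 155--164.

\end{thebibliography}

\end{document}
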